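# A short proof of the Tracy–Widom formula for a second class particle in ASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the Tracy–Widom formula for the law of a second class particle in the asymmetric simple exclusion process with step initial condition. A certain product of height functions satisfies the two-body boundary condition of the Bethe ansatz in every configuration. Gronwall's inequality then identifies its mean with a contour integral, even at coinciding points, and the formula follows by telescoping. We also correct a sign in the original statement.

## 1. The theorem

Consider the asymmetric simple exclusion process (ASEP) on $\mathbb Z$. Particles jump right at rate $p$ and left at rate $q=1-p$, and $\tau=p/q\in[0,1]$. Initially, first class particles occupy $1,2,3,\dots$ and a second class particle is at $0$. A first class particle treats the second class particle as a hole, exchanging places with it. The second class particle can itself jump only to empty sites. Let $X(t)$ be its position at time $t$.

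Fix any $R\ge3$. The symbol $\oint$ means that each variable runs counterclockwise over the circle of radius $R$ about $0$, with a factor $1/2\pi i$. Put

$$\varepsilon(\xi)=\frac p\xi+q\xi-1,\qquad c_k=\prod_{j=1}^{k-1}(1-\tau^j),\qquad K_{x,t}(\xi,\xi')=\frac{q\,(\xi')^xe^{t\varepsilon(\xi')}}{p+q\xi\xi'-\xi},$$

$$J_k(x,\xi)=\prod_{i\ne j}\frac{\xi_j-\xi_i}{p+q\xi_i\xi_j-\xi_i}\;\Big(\prod_{i=1}^k\xi_i-1\Big)\prod_{i=1}^k\frac{\xi_i^xe^{t\varepsilon(\xi_i)}}{(1-\xi_i)(q\xi_i-p)} .$$

The kernel $K_{x,t}$ acts on functions on the circle by $f\mapsto\oint K_{x,t}(\cdot,\xi')f(\xi')\,d\xi'$.

**Theorem** (Tracy–Widom [TW09], with the sign corrected). *For $0\le\tau\le1$, $t\ge0$ and $x\in\mathbb Z$,*

$$\mathbb P(X(t)\le x)=\sum_{k\ge1}T_k(x),\qquad T_k(x)=(-1)^k\,\frac{q^{k^2}}{k!}\,c_k\oint J_k(x,\xi)\,d^k\xi . \tag{1}$$

*Every $T_k(x)$ is nonnegative, so the series converges absolutely. For $\tau>0$ it can be written with Fredholm determinants as*

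$$\mathbb P(X(t)\le x)=\sum_{k\ge1}\tau^{-k(k-1)/2}c_k\oint\frac{\det(I+\lambda K_{x+1,t})-\det(I+\lambda K_{x,t})}{\lambda^{k+1}}\,d\lambda. \tag{2}$$

These are formulas (9) and (11) of [TW09], in the numbering of the arXiv version. Subtracting (1) at $x-1$ from (1) at $x$ gives their formula (8) for $\mathbb P(X(t)=x)$. The case $\tau=0$ gives their TASEP formula (10).

**The sign.** In that version, formulas (7)–(11) lack a factor $(-1)^k$ in the $k$th term. Accordingly, their (11) has $I-\lambda K$ in place of $I+\lambda K$. The alternating sign is present in their (5) and is lost in passing to their (7).

The correction is necessary. At $t=0$, $x=0$ we have $q\oint J_1\,d\xi=-\oint d\xi/(\xi-\tau)=-1$, and the terms with $k\ge2$ vanish (see (13) below). Without the factor $(-1)^k$, the series would equal $-1$.

## 2. Earlier proofs, and what is new

Let $N_x$ be the number of first class particles at sites $\le x$. Reducing the theorem to a statement about $N_x$ is easy and well known; compare [FK] and the lemma that [TW09] attributes to Spohn. Recently Bufetov and Dordzhiev [BD] expressed the law of a second class particle in an arbitrary background as an expectation for step ASEP. The difficulty in (1) is to compute the step ASEP expectation, which amounts to finding the $\tau$-binomial moments of $N_x$. The main routes to these moments are the following.

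1. **Transition probabilities.** The proof in [TW09] quotes the law of the $m$th particle from [TW08a]. That law rests on the Bethe ansatz formula for the transition probabilities, summation over the other particles by means of combinatorial identities, and an infinite-particle limit. See [TW11] for a streamlined account.

2. **Duality.** This is the shortest complete route I know. It is due to Borodin, Corwin and Sasamoto [BCS], building on [Sch, IS], and is surveyed in [Cor]. One proves a Markov duality and a uniqueness theorem for the dual equations, and solves those equations by a contour integral at distinct points $x_1<\dots<x_k$. One then sums over all $x_1<\dots<x_k\le x$. This produces denominators $(\xi_1-1)(\xi_1\xi_2-1)\cdots(\xi_1\cdots\xi_k-1)$, which are removed by a symmetrization identity of [TW08a].

3. **Vertex models.** One proves moment formulas for a stochastic vertex or face model and passes to the ASEP limit. The formulas come from the Yang–Baxter equation and symmetric functions in [BP, Bor], and from a local relation between height functions in [BK].

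The closest work is that of Borodin and Corwin [BC]. Up to normalization and a change of variables, it contains the observable $G$ used below, as a limiting case of their duality function, and the integral $u$. Their duality proof covers distinct points only. For coinciding points, which is the case needed here, they refer to the face-model methods of [Bor].

**What is new** is a direct argument at coinciding points. In the duality method, the two-body boundary condition is an auxiliary requirement on the trial integral. Here we use the fact that $G$ itself satisfies it, because of a three-term recurrence for $\tau$-integers. Read as a recursion for the values at coinciding points, the condition is a strict contraction in a weighted supremum norm.

Compared with route 2, this has three effects:

- The generator is computed only on a function of one height. No dual process or analysis of clusters of adjacent particles is needed.
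- Uniqueness takes a few lines.
- The sum over $x_1<\dots<x_k$ disappears, and with it the Tracy–Widom symmetrization identity.

There are also no nested contours and no limits of other models. As by-products we obtain positivity of the terms in (1) and an exact remainder.

The moment formula itself is not new. The one-height computation is Gärtner's [G], and the verification of the integral follows the pattern of [BCS, BC]. The sum (10) is classical [Mac, III.1], and the use of Cauchy's determinant follows [TW08b]. These steps are all carried out below. We take for granted only Dynkin's formula, Gronwall's inequality, the residue theorem and Cauchy's determinant.

## 3. The moment formula

Let $\eta_t\in\{0,1\}^{\mathbb Z}$ be the configuration of first class particles. It is an ASEP started from $\{1,2,\dots\}$; call its generator $L$. Write $N_x(\eta)=\sum_{y\le x}\eta(y)$.

The attempted left jumps of the leftmost particle of $\eta_t$ form a Poisson process $\Pi_t$ of rate $q$. Hence

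$$N_x(\eta_t)\le\max(x+\Pi_t,0)\le R^{\,x+\Pi_t}. \tag{3}$$

For $0<\tau<1$ and $n\in\mathbb Z$, let $[n]=(1-\tau^n)/(1-\tau)$. Then

$$[n+1]-[n]=\tau\,\big([n]-[n-1]\big). \tag{4}$$

Fix $k\ge1$ and let $W=\{\mathbf x\in\mathbb Z^k:x_1\le\dots\le x_k\}$. Call $\mathbf x\in W$ *strict* if its coordinates are distinct. Write $\Sigma\mathbf x=x_1+\dots+x_k$, and let $e_i$ be the $i$th unit vector. For $\mathbf x\in W$ define

$$G(\mathbf x,\eta)=\prod_{i=1}^k\big[N_{x_i}(\eta)-i+1\big].$$

The integers $N_{x_i}-i+1$ start at a nonnegative value and drop by at most one at each step. So either all are positive, or one is zero and $G=0$. Thus $G$ is a polynomial in $\tau$, which defines it at $\tau=0$ and $\tau=1$ as well, and

$$0\le G(\mathbf x,\eta)\le\prod_iN_{x_i}(\eta). \tag{5}$$

Next put

$$D(a,b)=ab-(1+\tau)b+\tau=\frac{p+qab-b}{q},\qquad S(a,b)=\frac{a-b}{D(a,b)}.$$

Note that $D(a,a)=(a-1)(a-\tau)$. For $|a|,|b|\ge3$ we have $|D(a,b)|\ge\frac29|ab|$, so $S$ is holomorphic and bounded there. Define

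$$u_t(\mathbf x)=\oint\prod_{i<j}S(\xi_i,\xi_j)\prod_{i=1}^k\frac{\xi_i^{x_i}e^{t\varepsilon(\xi_i)}}{D(\xi_i,\xi_i)}\,d^k\xi .$$

*Convention.* The deterministic identities we need have both sides continuous in $\tau\in[0,1]$. We therefore assume $0<\tau<1$ while checking them.

**Proposition.** *For all $t\ge0$ and all $\mathbf x\in W$, strict or not, $\mathbb E\,G(\mathbf x,\eta_t)=u_t(\mathbf x)$.*

**Proof.** Consider the following properties of a function $w_t(\mathbf x)$ on $[0,\infty)\times W$.

**(A)** For every $T$, the quantity $R^{-\Sigma\mathbf x}|w_t(\mathbf x)|$ is bounded on $[0,T]\times W$.

**(B)** If $\mathbf x$ is strict, then $w_t(\mathbf x)=w_0(\mathbf x)+\int_0^t\Delta w_s(\mathbf x)\,ds$, where

$$\Delta f(\mathbf x)=\sum_{i=1}^k\big(qf(\mathbf x+e_i)+pf(\mathbf x-e_i)-f(\mathbf x)\big).$$

**(C)** If $\mathbf x$ is not strict and $i$ is the least index with $x_i=x_{i+1}$, then

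$$w_t(\mathbf x)=(1+\tau)\,w_t(\mathbf x-e_i)-\tau\,w_t(\mathbf x-e_i-e_{i+1}).$$

All points appearing in (B) and (C) lie in $W$. We show that these properties determine $w$ from its initial values at strict points. We then check that both sides of the Proposition have these properties and the same initial values.

**Step 1: uniqueness.** Suppose $w$ satisfies (A)–(C) and $w_0=0$ at strict points. Let

$$M(t)=\sup_{s\le t,\ \mathbf x\in W}R^{-\Sigma\mathbf x}|w_s(\mathbf x)|,$$

which is finite by (A). By (C), non-strict points contribute at most $(2/R+1/R^2)M(t)\le\frac79M(t)$ to this supremum. So $M(t)$ equals the supremum over strict points. Then (B) gives

$$M(t)\le k(R+1)\int_0^tM(s)\,ds,$$

and $M\equiv0$ by Gronwall's inequality.

**Step 2: the expectation satisfies (A)–(C).** By (3) and (5), for $t\le T$,

$$0\le G(\mathbf x,\eta_t)\le R^{\Sigma\mathbf x}R^{k\Pi_T}. \tag{6}$$

The right side is integrable, which gives (A).

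For (B), fix $i$ and a site $y$, and let $f(n)=[n-i+1]$. By (4), the numbers $q\big(f(N_y+1)-f(N_y)\big)$ and $p\big(f(N_y)-f(N_y-1)\big)$ are equal. Call their common value $\delta$. The height $N_y$ changes only when a particle crosses the bond $(y,y+1)$, so

$$\begin{aligned}
Lf(N_y)&=\delta\,\eta(y+1)\big(1-\eta(y)\big)-\delta\,\eta(y)\big(1-\eta(y+1)\big)\\
&=\delta\,\eta(y+1)-\delta\,\eta(y)\\
&=q\big(f(N_{y+1})-f(N_y)\big)+p\big(f(N_{y-1})-f(N_y)\big).
\end{aligned}$$

If $\mathbf x$ is strict, each jump changes at most one factor of $G$. Hence $L$ acts on the factors one at a time, and $LG=\Delta G$. Dynkin's formula now gives (B). It applies because only jumps across $k$ bonds affect $G$, and (6) dominates both $G$ and $\Delta G$ on $[0,T]$.

Property (C) holds for $G(\cdot,\eta)$ in every configuration. Let $y=x_i=x_{i+1}$. The three values of $G$ in (C) can differ only in their $i$th and $(i+1)$st factors.

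- If $\eta(y)=0$, then $N_{y-1}=N_y$ and the three values are equal, so (C) holds.
- If $\eta(y)=1$, put $n=N_y-i$. Then (C) follows from
$$[n+1][n]=(1+\tau)[n][n]-\tau[n][n-1],$$
which is (4) multiplied by $[n]$.

**Step 3: the integral satisfies (A)–(C).** Property (A) holds because $|\xi_i|=R$. Property (B) holds because $\partial_t$ and $\Delta$ both multiply the integrand by $\sum_i\varepsilon(\xi_i)$.

The difference of the two sides of (C) is obtained by multiplying the integrand by

$$1-\frac{1+\tau}{\xi_i}+\frac{\tau}{\xi_i\xi_{i+1}}=\frac{D(\xi_i,\xi_{i+1})}{\xi_i\xi_{i+1}}.$$

This cancels the denominator of $S(\xi_i,\xi_{i+1})$. Since $x_i=x_{i+1}$, the resulting integrand is antisymmetric in $\xi_i$ and $\xi_{i+1}$, so its integral is zero.

**Step 4: the initial values agree.** Let $t=0$ and let $\mathbf x$ be strict. Recall that $N_x(\eta_0)=\max(x,0)$.

If $x_1\le0$, then $G(\mathbf x,\eta_0)=0$. The integrand is holomorphic in $|\xi_1|\ge R$ and is $O(|\xi_1|^{-2})$ at infinity, so $u_0(\mathbf x)=0$ too.

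If $x_1\ge1$, then $G(\mathbf x,\eta_0)=\prod_i[x_i-i+1]$. It therefore suffices to prove

$$u_0(x_1,\dots,x_k)=[x_k-k+1]\;u_0(x_1,\dots,x_{k-1}), \tag{7}$$

where the integral in no variables is $1$. Fix distinct $\xi_1,\dots,\xi_{k-1}$ on the circle. The factors involving $b=\xi_k$ are

$$\frac{b^{x_k}}{(b-1)(b-\tau)}\prod_{l<k}S(\xi_l,b).$$

The poles are at $1$, at $\tau$, and at $b_i=\tau/(1+\tau-\xi_i)$ for $i<k$. We have $0<|b_i|<\tau$ whenever $|\xi_i|\ge R$, so the poles are distinct, simple and inside the circle. Since $S(a,1)=1$ and $S(a,\tau)=1/\tau$, the residues at $1$ and $\tau$ add up to

$$\frac{1-\tau^{x_k-k+1}}{1-\tau}=[x_k-k+1].$$

This gives the right side of (7).

It remains to see that the pole at $b_i$ contributes nothing. Using $D(\xi_l,b_i)=b_i(\xi_l-\xi_i)$, its residue is

$$\frac{b_i^{x_k}}{(b_i-1)(b_i-\tau)}\cdot\frac{\xi_i-b_i}{\xi_i-1-\tau}\prod_{l<k,\ l\ne i}\frac{\xi_l-b_i}{b_i(\xi_l-\xi_i)} .$$

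As $\xi_i\to\infty$ we have $b_i\xi_i\to-\tau$, so this is $O(|\xi_i|^{-x_k})$. Its only singularities in $|\xi_i|\ge R$ are simple poles at the points $\xi_l$.

The remaining factors of the integrand are $O(|\xi_i|^{x_i-2})$. They include $S(\xi_i,\xi_l)$ or $S(\xi_l,\xi_i)$, whose numerator cancels the pole at $\xi_l$. The product is therefore continuous on the torus of integration, holomorphic in $|\xi_i|\ge R$, and $O(|\xi_i|^{x_i-x_k-2})$ at infinity. Since $x_i\le x_k$, its integral over $\xi_i$ vanishes. This proves (7).

Applying Step 1 to $\mathbb E\,G(\mathbf x,\eta_t)-u_t(\mathbf x)$ completes the proof. ∎

## 4. Proof of the theorem

### Coinciding points

Let $[k]!=[1][2]\cdots[k]$, and for $n\ge0$ let $\binom nk_\tau=[n][n-1]\cdots[n-k+1]/[k]!$. We claim that

$$B_k(x):=\mathbb E\binom{N_x(\eta_t)}{k}_{\!\tau}=\frac1{k!}\oint\prod_{i\ne j}S(\xi_i,\xi_j)\prod_{i=1}^k\frac{\xi_i^xe^{t\varepsilon(\xi_i)}}{D(\xi_i,\xi_i)}\,d^k\xi . \tag{8}$$

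Put $z_i=(\xi_i-1)/(\xi_i-\tau)$. Direct expansion gives

$$D(\xi_i,\xi_j)=\frac{(\xi_i-\tau)(\xi_j-\tau)}{1-\tau}\,(z_i-\tau z_j),\qquad S(\xi_i,\xi_j)=\frac{z_i-z_j}{z_i-\tau z_j}. \tag{9}$$

The Proposition says that $[k]!\,B_k(x)=u_t(x,\dots,x)$. Average the integrand of $u_t(x,\dots,x)$ over permutations of the variables, and factor out $\prod_{i\ne j}S(\xi_i,\xi_j)$. Then (8) reduces to

$$\sum_{\sigma\in\mathfrak S_k}\prod_{i<j}\frac{z_{\sigma(j)}-\tau z_{\sigma(i)}}{z_{\sigma(j)}-z_{\sigma(i)}}=[k]!. \tag{10}$$

To prove (10), take the $z_l$ distinct and nonzero. The finite residues of $z^{-1}\prod_l(z-\tau z_l)/(z-z_l)$ sum to $1$, and the residue at $0$ is $\tau^k$. Hence

$$\sum_{m=1}^k\prod_{l\ne m}\frac{z_m-\tau z_l}{z_m-z_l}=[k].$$

Grouping the terms of (10) by $m=\sigma(k)$ now proves (10) by induction on $k$. This establishes (8).

Since $p+q\xi_i\xi_j-\xi_i=qD(\xi_j,\xi_i)$ and $(1-\xi)(q\xi-p)=-qD(\xi,\xi)$, the function $(-1)^kq^{k^2}J_k(x,\xi)$ is the integrand of (8) multiplied by $\prod_i\xi_i-1$. Therefore

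$$T_k(x)=c_k\big(B_k(x+1)-B_k(x)\big). \tag{11}$$

### The second class particle

The particles of both classes together form an ASEP $\zeta_t$ started from $\{0,1,2,\dots\}$, and

$$N_x(\zeta_t)=N_x(\eta_t)+\mathbf 1\{X(t)\le x\}.$$

By translation invariance, $N_x(\zeta_t)$ has the law of $N_{x+1}(\eta_t)$. The means are finite by (3), so

$$\mathbb P(X(t)\le x)=\mathbb E\,\eta_t(x+1). \tag{12}$$

### Telescoping

For $n\ge0$ let $\pi_k(n)=\prod_{j=0}^{k-1}(1-\tau^{n-j})$, understood as $0$ when $k>n$. This is nonincreasing in $k$, and $\pi_0(n)=1$. Since $c_k\binom nk_\tau=\pi_k(n)/(1-\tau^k)$, we have

$$c_k\left(\binom{n+1}k_{\!\tau}-\binom nk_{\!\tau}\right)=\pi_{k-1}(n)\,\frac{\tau^{n-k+1}-\tau^{n+1}}{1-\tau^k}=\pi_{k-1}(n)-\pi_k(n).$$

Write $N=N_x(\eta_t)$, so that $N_{x+1}(\eta_t)=N+\eta_t(x+1)$. Then (11) becomes

$$T_k(x)=\mathbb E\Big[\eta_t(x+1)\big(\pi_{k-1}(N)-\pi_k(N)\big)\Big]\ge0. \tag{13}$$

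Sum over $k\le m$ and use (12) and (3). For every $m\ge1$,

$$0\le\mathbb P(X(t)\le x)-\sum_{k=1}^mT_k(x)=\mathbb E\big[\eta_t(x+1)\,\pi_m(N)\big]\le\mathbb P(N\ge m)\le\mathbb P(\Pi_t\ge m-x).$$

The right side tends to $0$ as $m\to\infty$. This proves (1), with an explicit error bound.

### The determinant form

Cauchy's determinant formula is

$$\det\Big(\frac1{a_i-b_j}\Big)=\frac{\prod_{i<j}(a_i-a_j)(b_j-b_i)}{\prod_{i,j}(a_i-b_j)}.$$

Take $a_i=z_i$ and $b_j=\tau z_j$, and rescale the rows and columns according to (9). This gives

$$\det\Big(\frac1{D(\xi_i,\xi_j)}\Big)_{i,j\le k}=\tau^{k(k-1)/2}\prod_{i\ne j}S(\xi_i,\xi_j)\prod_i\frac1{D(\xi_i,\xi_i)} .$$

The kernel $K_{x,t}(\xi,\xi')=(\xi')^xe^{t\varepsilon(\xi')}/D(\xi',\xi)$ is smooth on the circle. Its Fredholm determinant $\det(I+\lambda K_{x,t})$ is the entire function of $\lambda$ whose $k$th coefficient is

$$\frac1{k!}\oint\det\big(K_{x,t}(\xi_i,\xi_j)\big)_{i,j\le k}\,d^k\xi=\tau^{k(k-1)/2}B_k(x),$$

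where the equality is (8). By (11), the $k$th term of (2) is therefore $T_k(x)$. This proves (2). ∎
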